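# Recovering a minimal flow from its Ellis semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellendonk and Yassawi gave sufficient conditions for a morphism of Ellis semigroups to be induced by a factor map. We prove a localisation theorem, valid for all minimal flows of all groups, which gives a necessary and sufficient condition on a class containing their strongly USF systems. We classify the flows of this class that have a given Ellis semigroup. We also prove complete invariance for a class with arbitrarily many singular orbits, and we solve the isomorphism problem for the Ellis semigroups of quasi-bijective substitution shifts.

## 1. Introduction

A *flow* is an action of a group $T$ by homeomorphisms of a compact Hausdorff space $X$. Its Ellis semigroup $E(X)$ is the closure of the action in $X^X$. An *Ellis morphism* $E(X)\to E(Y)$ is a continuous equivariant monoid morphism. There is at most one. We write $Y\preceq X$ if it exists, and $X\approx Y$ if it is an isomorphism. By uniqueness, it is induced by a factor map exactly when $Y$ is a factor of $X$.

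Fix a minimal idempotent $e$ of $\beta T$, where $T$ is taken discrete. It acts on every flow. Let $X$ be minimal, with maximal distal factor $X_d$ and maximal equicontinuous factor $X_{eq}$. A point is *distal* if it is proximal only to itself. A point of a distal factor of $X$ is *singular* if its fibre contains a non-distal point. For abelian $T$, the *coincidence rank* is $cr(X)=|e\pi^{-1}(z)|$, where $\pi:X\to X_{eq}$ and $z$ is arbitrary.

### Previous results

Auslander's regular flows [A1] are conjugate to the minimal left ideals of their Ellis semigroups, so $E(X)$ is a complete invariant among them. Beyond this, the best results I know are those of Kellendonk and Yassawi [KY], for abelian $T$.

They say that $X$ has *no extra spectrum* (NES) if the products of minimal idempotents lying in the group $eE(X)e$ normally generate a dense subgroup of the group of its elements that preserve the fibres over $X_{eq}$. Their main theorem [KY, Theorem 3.5] concerns minimal NES flows $Y\preceq X$ and points $x\in eX$, $y\in eY$. It says that $x\mapsto y$ extends to a factor map provided that:

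1. every point of a singular fibre of $X$ separates the idempotents of $E(X)e$;
2. the induced map $X_{eq}\to Y_{eq}$ sends non-singular points to non-singular points;
3. the stabiliser of $x$ in $eE(X)e$ is mapped into the stabiliser of $y$.

They call a non-distal $X$ *strongly USF* if $\operatorname{Aut}(X)$ is transitive on the points of $eX$ in singular fibres. They deduce complete invariance for two classes of strongly USF flows:

- those with NES, $cr>1$ and abelian automorphism group [KY, Corollary 4.10];
- those with $cr=1$ and one singular orbit [KY, Corollary 4.11].

### New results

For an arbitrary group $T$, let $\mathcal H$ be the class of non-distal minimal flows $X$ such that

- **(H1)** $\operatorname{Aut}(X)$ is transitive on the non-distal points of $eX$;
- **(H2)** $\operatorname{Aut}(X_d)$ is transitive on $X_d$.

Let $K(X)$ be the group of automorphisms of $X$ that act trivially on $X_d$.

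For abelian $T$, the class $\mathcal H$ contains every strongly USF flow with NES. If $T$ is also compactly generated, for instance $\mathbb Z^d$ or $\mathbb R^d$, it contains every strongly USF flow of finite coincidence rank. In both cases $X_d=X_{eq}$ and $|K(X)|=cr(X)$; see Section 4.

**Theorem A.** *Let $X\in\mathcal H$, and let $Y\preceq X$ be any minimal flow. Then $Y_d$ is a factor of $X_d$. A factor map $X_d\to Y_d$ lifts to a factor map $X\to Y$ if and only if it sends non-singular points to non-singular points.*

So for $X\in\mathcal H$, condition (2) alone is necessary and sufficient. Condition (3), NES and commutativity are not assumed, and $Y$ is unrestricted.

Call $X\in\mathcal H$ *reduced* if every factor $W\in\mathcal H$ of $X$ with $W\approx X$ is conjugate to $X$.

**Theorem B.** *Let $X,Y\in\mathcal H$ with $X\approx Y$.*

*(a) $X$ and $Y$ are conjugate if and only if some conjugacy $X_d\to Y_d$ matches their singular sets.*

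*(b) $X$ and $Y$ have a common factor $W\in\mathcal H$ with $W\approx X$. Hence the Ellis semigroup is a complete conjugacy invariant for reduced flows.*

*(c) $X$ is reduced in each of the following cases:*

- *$X_d$ has exactly one singular orbit;*
- *$K(X)\neq1$ and $\operatorname{Aut}(X)$ is abelian;*
- *$|K(X)|$ is finite and not of the form $m^k$ with $m\ge1$, $k\ge2$.*

*(d) If $1<|K(X)|<\infty$, or if $X_d$ has finitely many singular orbits, then there is exactly one reduced $W\approx X$ up to conjugacy.*

Both classes of [KY] consist of reduced flows. By (d), among the flows in $\mathcal H$ satisfying either finiteness condition, the reduced ones form a maximal class on which $E$ is a complete invariant.

The next theorem makes no assumption on automorphisms or on the shape of the singular set. Let $\pi:X\to Z$ be a factor map onto a rotation of a compact abelian group, and let $A\le Z$ be a subgroup, not necessarily closed. Let $X_A$ be the orbit closure of the tuple $(x)_{x\in e\pi^{-1}(A)}$ in the corresponding power of $X$.

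**Theorem C.** *Let $T$ be abelian, and let $X,Y$ be minimal extensions of the same rotation $Z$. Suppose that $X$ has NES, or that $T$ is compactly generated and $cr(X)<\infty$. Let $A\le Z$ contain the singular sets of $X$ and $Y$. Then $Y\preceq X$ if and only if $Y$ is a factor of $X_A$. Moreover, $X\approx Y$ if and only if $X_A$ and $Y_A$ are conjugate.*

A different argument gives complete invariance outside the USF setting. Call $X$ *separating* if any two idempotents of $\beta T\,e$ that agree at a non-distal point of $eX$ agree on $X$. Condition (1) implies this.

**Theorem D.** *Let $T$ be abelian. Consider the minimal flows $X$, with $\pi:X\to X_{eq}$, such that:*

- **(S1)** *the automorphisms acting trivially on $X_{eq}$ form a finite non-abelian simple group, transitive on each $e\pi^{-1}(z)$;*
- **(S2)** *$X$ is separating;*
- **(S3)** *on each singular fibre, proximality is not transitive.*

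*Every Ellis morphism between two such flows is induced by a factor map, and every Ellis isomorphism by a conjugacy.*

This class contains $A_5$-extensions of circle rotations with any number $r\geq3$ of singular orbits in arbitrary positions (Example 8.1).

Finally, let $\theta$ be a primitive aperiodic substitution of constant length $\ell$, with $\theta(a)=\theta_0(a)\cdots\theta_{\ell-1}(a)$. Let $S_\theta$ be the semigroup generated by the maps $\theta_i$. The substitution is *quasi-bijective* if, after passing to a power, all elements of $S_\theta$ have the same rank. Pass to such a power for which $\theta_0$ is also idempotent. Define a substitution $\hat\theta$ on the alphabet $S_\theta\theta_0$ by
$$\hat\theta(s)=(\theta_0s)(\theta_1s)\cdots(\theta_{\ell-1}s).$$

**Theorem E.** *Let $\theta,\eta$ be primitive, aperiodic and quasi-bijective.*

*(a) $X_\theta\approx X_\eta$ if and only if $X_{\hat\theta}$ and $X_{\hat\eta}$ are conjugate. This is decidable.*

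*(b) Suppose $\theta,\eta$ are bijective, of the same length, with $\theta_0$ and $\eta_0$ identity maps. Then $X_\theta\approx X_\eta$ if and only if $\theta_i\mapsto\eta_i$ extends to a group isomorphism $S_\theta\to S_\eta$. The shifts are conjugate if and only if there is such an isomorphism induced by a bijection of the alphabets.*

The two corollaries of [KY] quoted above are also stated there for non-invertible Ellis morphisms. In that generality they are false (Examples 8.3 and 8.4), and Theorem A supplies the missing condition. Theorem B contains both corollaries in the case of isomorphisms. No result of [KY] is used in our proofs.

## 2. Pointed flows

Let $M=\beta T\,e$, let $J$ be the set of idempotents of $M$, and let $G=eM$. The semigroup $\beta T$ acts on every flow $X$, with image $E(X)$. This action commutes with factor maps, and $p\mapsto px$ is continuous. We use the following standard facts [A2, EE].

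- $G$ is a group with identity $e$, and $pv=p$ for $p\in M$, $v\in J$. Each $p\in M$ is uniquely $vg$ with $v\in J$ and $g\in G$. Here $g=ep$.
- A point fixed by $e$ has minimal orbit closure. If $X$ is minimal, then $Mx=X$ for all $x$, and $G$ is transitive on $eX$.
- If $w\in\beta T$ is idempotent, then $wx$ is proximal to $x$. Distinct points of $eX$ are not proximal.
- In a minimal flow, every proximal pair has the form $(x,wx)$ with $w$ a minimal idempotent. A point is distal if and only if every $v\in J$ fixes it.

In particular, in minimal flows $x$ is distal if and only if $ex$ is, and factor maps send distal points to distal points.

A *pointed flow* is a minimal flow $U$ with a base point $u\in eU$, taken up to pointed conjugacy. Put
$$R_U=\{(p,q)\in M^2:pu=qu\},\qquad G_U=\{g\in G:gu=u\},$$
$$\Sigma_U=\{g\in G:gu\text{ is not distal}\}.$$
The map $U\mapsto R_U$ is a bijection onto the closed invariant equivalence relations on $M$.

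Write $V\le U$ if there is a factor map $U\to V$ respecting base points. This is equivalent to $R_U\subset R_V$. It implies $G_U\subset G_V$ and $\Sigma_V\subset\Sigma_U$. If $V$ is distal, it is equivalent to $G_U\subset G_V$.

The *join* $\bigvee U_i$ is the orbit closure of the tuple of base points. Its three invariants are $\bigcap R_{U_i}$, $\bigcap G_{U_i}$ and $\bigcup\Sigma_{U_i}$.

The *translate* $U^g$ is $U$ with base point $gu$. Translation preserves the order, and
$$(U^h)^g=U^{gh},\qquad G_{U^g}=gG_Ug^{-1},\qquad \Sigma_{U^g}=\Sigma_Ug^{-1}.$$
We have $U^g=U$ exactly when an automorphism sends $u$ to $gu$.

Put $L(X)=\bigvee_{g\in G}X^g$. Two elements of $M$ are $R_{L(X)}$-related exactly when they agree on $eX$, and hence on $X$. So $L(X)$ is the minimal left ideal $E(X)e$. The relation $Y\preceq X$ says that elements of $\beta T$ which agree on $X$ also agree on $Y$. It holds whenever $Y$ is a factor of a subflow of a power of $X$. Therefore, for any base points,
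$$Y\preceq X\iff Y\le L(X).$$

We first record that NES and commutativity can be removed from [KY, Theorem 3.5] by essentially the original argument.

**Proposition 2.1.** *Let $X$ be separating and $Y\preceq X$. Then $Y\le X$ if and only if $G_X\subset G_Y$ and $\Sigma_Y\subset\Sigma_X$.*

*Proof.* Necessity was noted above. For sufficiency, let $x,y$ be the base points, and suppose $vgx=whx$ with $v,w\in J$ and $g,h\in G$. Applying $e$ gives $gx=hx$, so $gy=hy$. If $g\notin\Sigma_X$, then $gy$ is distal and is fixed by $v$ and $w$. If $g\in\Sigma_X$, then $v$ and $w$ agree on $X$, and hence on $Y$. In both cases $vgy=why$. ∎

The real task is to dispense with the stabiliser condition $G_X\subset G_Y$.

## 3. Localisation

Write $R\circ R'$ for the set of $(p,q)$ such that $(p,r)\in R$ and $(r,q)\in R'$ for some $r$. It is closed and invariant if $R$ and $R'$ are. Such relative products are a standard tool [EE]. We apply them to flows with disjoint singularities.

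**Lemma 3.1.** *Let $U,V$ be pointed flows with $\Sigma_U\cap\Sigma_V=\emptyset$, and suppose that $G_UG_V$ is a group. Then*
$$R_{U_d}\subset R_U\circ R_V\qquad\text{and}\qquad G_{U_d}\subset G_UG_V.$$

*Proof.* Let $R=\{(p,q):eq\in ep\,G_UG_V\}$. This is an equivalence relation containing $R_U\circ R_V$.

Conversely, let $(p,q)\in R$. Write $p=vg$ and $q=wgab$ with $v,w\in J$, $a\in G_U$ and $b\in G_V$. Then
$$(p,vga)\in R_U\qquad\text{and}\qquad(wga,q)\in R_V.$$
The element $ga$ lies outside $\Sigma_U$ or outside $\Sigma_V$. Accordingly, $(vga,wga)$ belongs to $R_U$ or to $R_V$. In either case $(p,q)\in R_U\circ R_V$.

Thus $R=R_U\circ R_V$ is closed and invariant. Since $evp=ep$, every $v\in J$ acts trivially on $M/R$. So $M/R$ is a distal factor of $U$, and $R_{U_d}\subset R$. Applying this to pairs $(e,g)$ gives the second inclusion. ∎

**Theorem 3.2 (localisation).** *Let $X$ be any pointed flow, with base point $x$. Let $B\le G$ be a subgroup containing $\Sigma_X$ and $G_X$. Put $X_B=\bigvee_{b\in B}X^b$ and $D=L(X)_d$.*

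*(i) For every pointed flow $Y\preceq X$,*
$$Y\le X_B\vee D\iff\Sigma_Y\subset B.$$

*(ii) $D=L((X_B)_d)$, and $G_D\subset B$.*

*(iii) For every family $(g_c)_{c\in G/B}$ in $G_D$, some $g\in G_D$ agrees with $g_c$ on the set $cx$ for every $c$.*

*Proof.* For a left coset $c\in G/B$, put $X_c=\bigvee_{g\in c}X^g$. Then $\bigvee_cX_c=L(X)$ and $\Sigma_{X_c}\subset c^{-1}$. The sets $c^{-1}$ are pairwise disjoint. Because $G_X\subset B$, the sets $cx$ partition $eX$. The group $G_{X_c}$ is the pointwise stabiliser of $cx$. Put
$$D'=\bigvee_c(X_c)_d=L((X_B)_d).$$
This is a distal factor of $L(X)$, so $D'\le D$.

**Claim.** Let $I\subset G/B$, and let $P$ be a pointed flow with $\Sigma_P\cap c^{-1}=\emptyset$ for all $c\in I$. Suppose $(q_c,p)\in R_{D'}$ for all $c\in I$. Then there is $r\in M$ with
$$(r,p)\in R_P\cap R_{D'}\qquad\text{and}\qquad(q_c,r)\in R_{X_c}\ \text{ for all }c\in I.$$

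To prove this, for $c\in I$ put
$$V_c=P\vee D'\vee\bigvee_{c'\ne c}X_{c'}.$$
Then $\Sigma_{V_c}\cap\Sigma_{X_c}=\emptyset$. An element of $G_{V_c}$ fixes $eX\setminus cx$ pointwise. It therefore preserves $cx$ and normalises $G_{X_c}$. So Lemma 3.1 applies, and
$$R_{D'}\subset R_{(X_c)_d}\subset R_{X_c}\circ R_{V_c}.\tag{3.1}$$

Suppose $r$ satisfies the requirements for a finite set $F\subset I$ in place of $I$. For $F=\emptyset$ we can take $r=p$. Let $c\in I\setminus F$. Since $(q_c,r)\in R_{D'}$, (3.1) gives $r'$ with $(q_c,r')\in R_{X_c}$ and $(r',r)\in R_{V_c}$. Then $r'$ satisfies the requirements for $F\cup\{c\}$. All the requirements are closed conditions on $r$, so compactness of $M$ proves the Claim.

(ii) Let $(q,p)\in R_{D'}$. Apply the Claim with $I=G/B$, $P=D$ and all $q_c=q$. We get $(q,r)\in R_{L(X)}\subset R_D$ and $(r,p)\in R_D$. Hence $D\le D'$, and so $D=D'$.

Next take $P$ trivial and $c=B$. Lemma 3.1 gives $G_D\subset G_{X_B}G_{V_B}$. Both groups on the right preserve $Bx$, so they lie in $B$.

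(i) If $Y\le X_B\vee D$, then $\Sigma_Y\subset\Sigma_{X_B}\subset B$. Conversely, suppose $\Sigma_Y\subset B$, and let $(q,p)\in R_{X_B}\cap R_D$. Apply the Claim with $I=(G/B)\setminus\{B\}$, $P=Y\vee X_B$ and all $q_c=q$. Then $(q,r)\in R_{X_c}$ for every $c$, including $c=B$. Hence $(q,r)\in R_{L(X)}\subset R_Y$. Also $(r,p)\in R_Y$, so $(q,p)\in R_Y$.

(iii) Apply the Claim with $I=G/B$, $P$ trivial, $p=e$ and $q_c=g_c$. Take $g=er$. ∎

Product decompositions like (iii) appear, under additional hypotheses, in [KY0] and [KY, §4].

## 4. The distal factor, and proof of Theorem C

When $T$ is a compactly generated topological group, its actions are assumed jointly continuous.

**Proposition 4.1.** *Let $T$ be abelian and $X$ minimal. Suppose that $X$ has NES, or that $T$ is compactly generated and $cr(X)<\infty$. Then $D=L(X)_d$ is equicontinuous.*

*Proof.* Write $\pi:X\to Z=X_{eq}$ and $L=E(X)e$. Let $\mathcal K$ be the image of $G_Z$ in $L$, that is, the group of fibre-preserving elements of $eL$.

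Assume NES. The Ellis morphism $E(X)\to E(D)$ is a continuous homomorphism to a group. It sends all idempotents to the identity, and hence all of $\mathcal K$. So $G_Z\subset G_D$, and $D\le Z$.

Now assume the second hypothesis. The sets $e\pi^{-1}(z)$ are finite, and $\mathcal K$ consists of the elements of $L$ that map each of them into itself. So $\mathcal K$ is closed in $L$. It is therefore a compact subgroup of $\prod_z\operatorname{Sym}(e\pi^{-1}(z))$, and so is profinite.

The group $\mathcal K$ acts on the flow $L$ by automorphisms, through right multiplication. This action is jointly continuous, because $k\mapsto k(x)$ is locally constant for each $x$. It descends to $D$. Since $eL$ maps onto $D$, its orbits there are the fibres of $D\to Z$. Thus $D$ is the inverse limit of its quotients by the open normal subgroups of $\mathcal K$.

It remains to show that a minimal finite group extension $D_1\to Z$ is equicontinuous. This goes back to Sacker and Sell [SS]; here is a proof. The relation defining $D_1\to Z$ is the disjoint union of the diagonal and a closed invariant set $Q$. Let $F$ be a compact symmetric generating set of $T$, and let $O$ be a closed neighbourhood of the diagonal that misses $Q$.

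The compact set $FO\setminus\operatorname{int}O$ misses both $Q$ and the diagonal. Hence it misses the preimage $O'$ of some invariant neighbourhood of the diagonal of $Z$. Then $O\cap O'$ is $F$-invariant, and so $T$-invariant. Thus the diagonal of $D_1$ has arbitrarily small invariant neighbourhoods. ∎

Under these hypotheses $X_d=X_{eq}$ is a group rotation, so (H2) holds. A strongly USF flow satisfies (H1), and $K(X)$ then acts simply transitively on $e\pi^{-1}(z)$. This proves the statements about $\mathcal H$ made before Theorem A.

**Proof of Theorem C.** Choose base points over $0\in Z$. The map $\zeta(g)=g0$ is a homomorphism of $G$ onto $Z$. The group $B=\zeta^{-1}(A)$ contains $\Sigma_X$, $G_X$, $\Sigma_Y$ and $G_Y$. Moreover $X_B=X_A$ and $Y_B=Y_A$.

By Proposition 4.1, $(X_B)_d$ is a group rotation, so it equals all its translates. Theorem 3.2(ii) gives
$$L(X)_d=(X_B)_d\le X_B.\tag{4.1}$$

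If $Y\preceq X$, then $Y_B\preceq X$ and $\Sigma_{Y_B}\subset B$. Theorem 3.2(i) gives $Y\le Y_B\le X_B$. If $X\approx Y$, then $L(Y)_d=L(X)_d$ is equicontinuous, and the same argument gives $X_B\le Y_B$. The converse statements hold because $X_A\approx X$ and $Y_A\approx Y$. ∎

## 5. Proofs of Theorems A and B

Let $X\in\mathcal H$, and choose a non-distal base point $x$. By (H1), the resulting pointed flow does not depend on this choice, and
$$B_X:=\Sigma_X=\{g\in G:X^g=X\}.$$
So $B_X$ is a subgroup, $G_X$ is a normal subgroup of it, and $X_{B_X}=X$. By (H2), $L(X_d)=X_d$. Theorem 3.2 now gives $D:=L(X)_d=X_d$ and
$$Y\le X\iff\Sigma_Y\subset\Sigma_X\qquad\text{for all pointed }Y\preceq X.\tag{5.1}$$
By translation, (5.1) holds for every base point in $eX$.

Put $N=G_D$. It is normal in $G$, and $N\subset B_X$ by Theorem 3.2(ii). The points of $eX$ in the fibre of $gx$ over $D$ form the set $gNx$. Consequently, *every point of a singular fibre of $X\to X_d$ is non-distal.*

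**Proof of Theorem A.** We have $Y_d\le L(X)_d=X_d$. Let $\psi:X_d\to Y_d$ be a factor map, and let $\pi_X,\pi_Y$ be the maps onto $X_d,Y_d$.

Suppose $\psi$ sends non-singular points to non-singular points. Choose base points with $\psi\pi_Xx=\pi_Yy$. If $gx$ is distal, then $\pi_X(gx)$ is non-singular. So $\pi_Y(gy)$ is non-singular, and $gy$ is distal. Thus $\Sigma_Y\subset\Sigma_X$. By (5.1), $x\mapsto y$ extends to a factor map, and this map lifts $\psi$.

Conversely, let $\phi$ lift $\psi$, and let $z\in X_d$ be non-singular. Take base points $x\in\pi_X^{-1}(z)$ and $y=\phi(x)$. Lemma 3.1, with $U=Y$ and $V=D$, gives $G_{Y_d}\subset NG_Y$. So every point of $eY$ over $\psi(z)$ has the form $ny=\phi(nx)$ with $n\in N$. The point $nx$ lies over $z$, so it is distal, and so is its image. Hence $\psi(z)$ is non-singular. ∎

**Proof of Theorem B(a).** Necessity is clear. Given such a conjugacy $X_d\to Y_d$, choose compatible base points. The preceding proof gives $Y\le X$ and $X\le Y$. ∎

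**Proof of Theorem B(b).** Give $X$ and $Y$ non-distal base points, and put $L=L(X)=L(Y)$. For $v,w\in J$, write $v\equiv w$ if they agree on $X$, or equivalently on $Y$.

*Step 1: meets.* Call a pointed flow $U$, with base point $u$, *full* if:

- $D\le U\le L$, the group $G_U$ is normal in $N$, and $\Sigma_UN=\Sigma_U$;
- $vgu=wgu$ with $g\in\Sigma_U$ implies $v\equiv w$.

The flow $D$ is full. So are $X$ and $Y$. Indeed, if $v,w$ agree at one non-distal point of $eX$, then by (H1) they agree at all such points, and both fix all distal points. Translates and joins of full flows are full. For full $U$,
$$(vg,wh)\in R_U\iff h\in gG_U\ \text{ and }\ \big(g\notin\Sigma_U\text{ or }v\equiv w\big).\tag{5.2}$$

For full $U$ and $V$, we claim that
$$(vg,wh)\in R_U\circ R_V\iff h\in gG_UG_V\ \text{ and }\ \big(g\notin\Sigma_U\cap\Sigma_V\text{ or }v\equiv w\big).$$
The forward implication follows from (5.2) and $\Sigma_VN=\Sigma_V$. For the converse, write $h=gab$ with $a\in G_U$ and $b\in G_V$. Use the intermediate point $wga$ if $g\notin\Sigma_U$ or $v\equiv w$, and use $vga$ if $g\notin\Sigma_V$.

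The right-hand side defines an equivalence relation. So $R_U\circ R_V$ defines a greatest lower bound $U\wedge V$. It is full, and
$$G_{U\wedge V}=G_UG_V,\qquad\Sigma_{U\wedge V}=\Sigma_U\cap\Sigma_V.$$
If $\Sigma_U\cap\Sigma_V=\emptyset$, then $U\wedge V$ is distal and therefore equals $D$.

*Step 2: the common factor.* Put $W=X\wedge Y$. Then $W_d=D$ and $\Sigma_W=B_X\cap B_Y\ni e$. Also $W^b=W$ for all $b\in\Sigma_W$. Thus $W\in\mathcal H$.

We must show that $L(W)=L$. Both flows are full with $\Sigma=G$. By (5.2), it suffices to show that every $n\in G_{L(W)}$ lies in $G_L$.

Fix $g\in G$, and put
$$U=X^g,\qquad U'=D\vee\bigvee_{k\notin gB_X}X^k.$$
The sets $\Sigma_U$ and $\Sigma_{U'}$ are complementary, so $U\wedge U'=D$. Also $U\vee U'=L$. Thus $G_UG_{U'}=N$ and $G_U\cap G_{U'}=G_L$. Write $n=aa'$ with $a\in G_U$ and $a'\in G_{U'}$.

Let $h\in G$ and $V=Y^h$. If $gB_X\cap hB_Y$ contains an element $k$, then $U\wedge V=W^k$. Otherwise $U\wedge V=D$. In either case $n\in G_UG_V$.

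The flow $(V\vee U)\wedge(V\vee U')$ has $\Sigma$ equal to $\Sigma_V$. By (5.1) it is $\le V$, so
$$G_V\subset(G_V\cap G_U)(G_V\cap G_{U'}).$$
Hence $n=a_1a_1'$ with $a_1\in G_U$ and $a_1'\in G_V\cap G_{U'}$. Then
$$a_1'a'^{-1}=a_1^{-1}a\in G_U\cap G_{U'}=G_L\subset G_V,$$
so $a'\in G_V$.

Since $h$ was arbitrary, $a'\in G_{L(Y)}=G_L$, and so $n\in G_{X^g}$. Since $g$ was arbitrary, $n\in G_L$. ∎

**Proof of Theorem B(c) and (d).** For $b\in B_X$, let $\alpha_b$ be the automorphism sending $x$ to $bx$. The map $b\mapsto\alpha_b^{-1}$ induces isomorphisms $B_X/G_X\cong\operatorname{Aut}(X)$ and $N/G_X\cong K(X)$.

Let $W\in\mathcal H$ be a factor of $X$ with $W\approx X$, and suppose it is not conjugate to $X$. A non-distal point of $eW$ lifts to a non-distal point of $eX$. So $W\le X$ for non-distal base points, and $B_W\subset B_X$. The inclusion is strict, by (5.1) applied to $W$. Both groups contain $N$. Therefore *the singular set of $W$ in $D$ is a proper non-empty invariant subset of that of $X$.*

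We have $W_{B_X}\le X_{B_X}=X$. Theorem 3.2(i), applied to $W$ and the subgroup $B_X$, gives $X\le W_{B_X}$. So $X$ is the join of the flows $W_c$ for $c\in B_X/B_W$, where $W_c=W^g$ for any $g\in c$. Hence the natural map
$$N/G_X\longrightarrow\prod_{c\in B_X/B_W}N/G_{W_c}$$
is injective. It is surjective by Theorem 3.2(iii), applied to $W$ and $B_W$. Thus
$$K(X)\cong K(W)^{B_X/B_W},\tag{5.3}$$
and conjugation by $b\in B_X$ carries the factor indexed by $c$ to the factor indexed by $bc$.

There are at least two factors. So if $K(X)\ne1$, then $\operatorname{Aut}(X)$ is non-abelian. If $K(X)$ is finite, its order has the form $m^k$ with $k\geq 2$. Together with the statement about singular sets, this proves (c).

Under either hypothesis of (d), passing from $X$ to $W$ preserves the hypothesis and strictly decreases $|K|$ or the number of singular orbits, respectively. We therefore reach a reduced flow in finitely many steps. It is unique by (b). ∎

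## 6. Proof of Theorem D

Let $Y\preceq X$ satisfy (S1)–(S3), with base points $x$ and $y$. Put $N_X=G_{X_{eq}}$. This group is normal in $G$, with abelian quotient. By (S1), each $G_{X^g}$ is normal in $N_X$, with finite non-abelian simple quotient. The same holds for $Y$.

*Step 1: the stabiliser condition holds for some base point.* For finite non-empty $F\subset G$, put $H_F=\bigcap_{g\in F}G_{X^g}$. Compactness gives:

(∗) If $U\preceq X$ is pointed and $O$ is an open neighbourhood of its base point $u$, then $H_Fu\subset O$ for some $F$.

Indeed, the closed sets $\{p\in M:pgx=gx\text{ for all }g\in F\}$ decrease with $F$, and every element of their intersection fixes $u$.

Give $Y_{eq}$ the group structure whose identity $0$ is its base point, and let $\chi$ be a character of it. A short arc around $1$ contains no non-trivial subgroup of the circle. So by (∗), the homomorphism $g\mapsto\chi(g0)$ is trivial on some $H_F$. The group $N_X/H_F$ is a subdirect product of finitely many non-abelian simple groups. It is therefore a direct product of such groups, and is perfect. Hence the homomorphism is trivial on $N_X$. As $\chi$ was arbitrary, $N_X\subset N_Y$.

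Since $N_X\supset[N_Y,N_Y]$, the map $\rho:N_X\to N_Y/G_Y$ is onto. Since $N_Yy$ is finite, (∗) gives an $F$ with $H_F\subset G_Y$. Each $\rho(G_{X^g})$ is a normal subgroup of a simple group, so it is trivial or the whole group.

Suppose it were the whole group for all $g\in F$. Then the iterated commutator of the groups $G_{X^g}$, $g\in F$, would map onto the perfect group $N_Y/G_Y$. But this commutator lies in $H_F\subset\ker\rho$. Hence $G_{X^g}\subset G_Y$ for some $g$. After changing $x$, we may assume $G_X\subset G_Y$.

*Step 2: the singularities match.* Let $g\in\Sigma_Y$. By (S3), the fibre of $gy$ contains points $a,b,c$ with $(a,b)$ and $(b,c)$ proximal but $(a,c)$ not proximal. Then $ea\ne ec$, and consecutive terms of $ea,a,b,c$ are proximal. So $ec=\gamma(ea)$ for some
$$\gamma=ew_3w_2w_1e\in G,\tag{6.1}$$
where the $w_i$ are minimal idempotents.

The element $\gamma$ commutes with automorphisms, so (S1) gives $\gamma gy\ne gy$. Since $G_X\subset G_Y$, also $\gamma gx\ne gx$. Products of idempotents fix distal points, so $g\in\Sigma_X$. Proposition 2.1 now gives $Y\le X$.

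*Step 3: isomorphisms.* If $X\approx Y$, then $N_X=N_Y$ by Step 1. Simplicity of $N_X/G_X$ forces $G_X=G_Y$. Step 2 then applies in both directions, and $X=Y$ as pointed flows. ∎

## 7. Proof of Theorem E

We use recognisability [M]. For each $n$, every $x\in X_\theta$ is uniquely $\sigma^{k_n}\theta^n(x^{(n)})$ with $0\le k_n<\ell^n$ and $x^{(n)}\in X_\theta$. The formula $\pi(x)=\lim k_n$ defines a factor map onto the odometer $\mathbb Z_\ell$.

**(a)** Let $I$ be the image of $\theta_0$, and let $c=|I|$. Every $s\in S_\theta\theta_0$ is injective on $I$ and is determined by $s|_I$.

The substitution $\hat\theta$ is primitive. Every letter can be reached from $\theta_0$, and $\theta_0$ occurs in $\hat\theta(\theta_0)$. Also $\theta_0$ can be reached from any $s$, because $\theta_0s$ permutes $I$ and so has a power equal to $\theta_0$.

For $a\in I$, the letter map $s\mapsto s(a)$ intertwines $\hat\theta$ with $\theta$. It defines a factor map $\phi_a:X_{\hat\theta}\to X_\theta$, and $\pi\phi_a$ does not depend on $a$. Together these maps embed $X_{\hat\theta}$ in $X_\theta^I$. For each $w$, the $c$ sequences $\phi_a(w)$ differ pairwise at every position.

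Let $z\in\mathbb Z_\ell\setminus\mathbb Z$ have digits $z_n$. The intervals $[-k_n,\ell^n-k_n)$ exhaust $\mathbb Z$. On the $n$-th interval, a point $x$ over $z$ reads $\theta^n(x_0^{(n)})$, and $x_0^{(n)}$ lies in the image of $\theta_{z_n}$. So $\pi^{-1}(z)$ has at most $c$ points. It therefore equals $\{\phi_a(w):a\in I\}$ for any $w$ over $z$, and it is non-singular.

Thus the singular set lies in $\mathbb Z$, and $cr(X_\theta)\le c$. Moreover, $X_{\hat\theta}$ is the orbit closure of an enumeration of $\pi^{-1}(z)=e\pi^{-1}(z)$. Applying an element of $G$, it is also the orbit closure of an enumeration of $e\pi^{-1}(0)$. Since $\sigma$ is an automorphism,
$$X_{\hat\theta}\cong(X_\theta)_A\qquad\text{with }A=\mathbb Z.$$

Suppose $X_\theta\approx X_\eta$. By (4.1), $L(X_\theta)_d=(X_{\hat\theta})_{eq}$. This is a rotation that extends $\mathbb Z_\ell$ with finite kernel, because $X_{\hat\theta}\to\mathbb Z_\ell$ has a finite fibre. So it has the $p$-adic odometer as a factor exactly when the prime $p$ divides $\ell$. Hence the lengths of $\theta$ and $\eta$ have the same prime divisors, and they define the same odometer. Theorem C gives $X_{\hat\theta}\cong X_{\hat\eta}$. The converse holds because $X_{\hat\theta}\approx X_\theta$ and $X_{\hat\eta}\approx X_\eta$.

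Finally, $\hat\theta$ and $\hat\eta$ are computable, and conjugacy of minimal substitution shifts is decidable by Durand and Leroy [DL].

**(b)** We first show that a factor map $\phi:X_\theta\to X_\eta$ yields a surjection $\tau$ of alphabets with $\tau\theta_i=\eta_i\tau$ for all $i$. Rigidity of this kind is classical; compare [LM].

The function $\pi\phi-\pi$ is continuous and invariant, hence constant. The infinite subshift $X_\eta$ has a non-distal point, and its preimages are non-distal. So the constant is an integer. Composing with a shift, we make it $0$.

Take $x$ over $0$, and let $y=\phi(x)$. For $r=\sum d_j\ell^j\ge0$, put $u_r=\theta_{d_0}\theta_{d_1}\cdots$ and $u_r'=\eta_{d_0}\eta_{d_1}\cdots$. Since $\theta_0$ and $\eta_0$ are identities,
$$x_{r+\ell^km}=u_r(x_m),\qquad y_{r+\ell^km}=u_r'(y_m)\qquad(m\ge0,\ 0\le r<\ell^k).\tag{7.1}$$
Let $\phi$ have radius $r$, and take $\ell^k>2r$. The window of $x$ of radius $r$ around $r+\ell^km$ is determined by $x_m$. So $u_r'(y_m)$ is a function of $x_m$, and therefore $y_m=\tau(x_m)$ for some map $\tau$ and all $m\geq0$. All letters occur in the right halves of $x$ and $y$. Hence $\tau$ is onto, and (7.1) with $k=1$ gives $\tau\theta_i=\eta_i\tau$.

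It follows that the shifts are conjugate exactly when a bijection $\tau$ with this property exists. This is the second assertion of (b).

For the first assertion, apply this to $\hat\theta$ and $\hat\eta$, which are bijective substitutions on the groups $S_\theta$ and $S_\eta$. By (a), $X_\theta\approx X_\eta$ if and only if there is a bijection $\tau:S_\theta\to S_\eta$ with $\tau(\theta_is)=\eta_i\tau(s)$. Given such a $\tau$, the map $s\mapsto\tau(s)\tau(1)^{-1}$ is an isomorphism sending $\theta_i$ to $\eta_i$. Conversely, such an isomorphism serves as $\tau$. ∎

Conjugate infinite shifts generated by primitive constant-length substitutions have lengths that are powers of one integer (Cobham's theorem, in the form proved in [CDL]). By (a), the same holds when $X_\theta\approx X_\eta$. So after taking powers, (b) covers all primitive aperiodic bijective substitutions.

## 8. Examples

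Here $T=\mathbb Z$, and $\alpha\in\mathbb T=\mathbb R/\mathbb Z$ is irrational.

**Example 8.1 (flows covered by Theorem D).** We use step cocycles, as in Veech [V]. Let $K$ be a finite group. Let $f:\mathbb T\to K$ be a step function whose jumps occur at points $\kappa_1,\dots,\kappa_r$ on distinct orbits of the rotation by $\alpha$. Let $S$ be the Cantor system obtained by doubling each point $z$ of these orbits into $z^-$ and $z^+$. Let $X_f=S\times K$, with the map
$$(s,k)\mapsto(s+\alpha,f(s)k).$$
The group $K$ acts on the right by automorphisms. Put $j_i=f(\kappa_i^-)^{-1}f(\kappa_i^+)\ne1$.

Assume that no proper subgroup of $K$ contains a conjugate of every $j_i$. This holds for $K=\mathbb Z/2$. It holds for $K=A_5$ if jumps of orders $3$ and $5$ both occur.

The point $(\kappa_i^+,k)$ is backward asymptotic to $(\kappa_i^-,k)$ and forward asymptotic to $(\kappa_i^-,j_ik)$. The last two points are not proximal. We draw three conclusions.

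- The right translates of a minimal set partition $X_f$, and proximal points lie in the same translate. So the stabiliser of a minimal set contains a conjugate of every $j_i$, and $X_f$ is minimal.
- Each conjugate of $j_i$ fixes a point of $(X_f)_{eq}$, and so acts trivially there. Hence $(X_f)_{eq}=S_{eq}=\mathbb T$. For $K=A_5$, (S1) follows.
- (S3) holds.

A non-principal $p\in\beta\mathbb Z$ acts on $S$ by $z^\pm\mapsto(z+\xi)^\epsilon$. Here $\xi=\lim_pn\alpha$, and $\epsilon$ is the side from which $\xi$ is approached. So if $v,w\in J$ agree at a non-distal point of $X_f$, they agree on $S$. Then for every $x$, the points $vx$ and $wx$ are proximal and lie in one $K$-orbit, so they are equal. This proves (S2).

Thus Theorem D applies to all these $A_5$-extensions.

It fails for the abelian simple group $\mathbb Z/2$. Take $f=1_{[0,\kappa)}$, with $1,\alpha,\kappa$ rationally independent, and put
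$$f'(z)=f(z)+f(z+\tfrac15)+f(z+\tfrac25).$$
Then $f(z)=f'(z+\frac15)+f'(z+\frac25)+f'(z+\frac45)$. So the limits along $p$ of the Birkhoff sums of $f$, at all points $z^\pm$, determine those of $f'$, and conversely. Hence $X_f\approx X_{f'}$. These flows have two and six singular orbits respectively, so they are not conjugate.

**Example 8.2 (a hypothesis on the distal factor is needed).** Let $\rho:S\to\mathbb T$ be the Sturmian system of angle $\alpha$. Let $X_\beta=S\times\mathbb T$, with the map
$$(s,t)\mapsto(\sigma s,\,t+\rho(s)+\beta).$$
This is a minimal almost one-to-one extension of the skew product $(z,t)\mapsto(z+\alpha,t+z+\beta)$. Its eigenvalue group is $\mathbb Z\alpha$. It is strongly USF, with one singular orbit in $(X_\beta)_{eq}=\mathbb T$.

Each $X_\beta$ is a join of $S$ with the skew product, and the skew products are all conjugate. So $X_\beta\approx X_{\beta'}$ for all $\beta,\beta'$.

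A conjugacy $X_\beta\to X_{\beta'}$ preserves the singular orbit. After composing with a power of the map, it preserves $\rho$. If $t'$ is its second coordinate, then $t'-t$ is a $\mathbb T$-valued eigenfunction with eigenvalue $\beta'-\beta$. So $\beta'-\beta\in\mathbb Z\alpha$, and the $X_\beta$ fall into continuum many conjugacy classes.

**Example 8.3 (the condition in Theorem A is not automatic).** Let $X$ and $Y$ be the Sturmian shifts of angles $\alpha$ and $2\alpha$, with $0<\alpha<\frac12$. The identity
$$1_{[0,2\alpha)}(2z)=1_{[0,\alpha)}(z)+1_{[0,\alpha)}(z+\tfrac12)$$
shows that $Y$ is a factor of a subflow of $X^2$. So $Y\preceq X$.

Every factor map $X_{eq}\to Y_{eq}$ has the form $z\mapsto2z+\text{const}$, and it pulls the singular orbit back to two orbits. By Theorem A, $Y$ is not a factor of $X$. Both flows are strongly USF, with $cr=1$ and one singular orbit. So [KY, Corollary 4.11] fails for non-invertible morphisms.

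**Example 8.4 (the same with $cr=2$).** Let $X$ be the tower of constant height $3$ over the Thue–Morse shift. It is strongly USF, with $cr=2$ and one singular orbit. Its maximal equicontinuous factor is $Z=\mathbb Z_2\times F$, where $F=\mathbb Z/3$.

Let $W=X_A$ with $A=\mathbb Z+F$. By (5.3), $K(W)\cong(\mathbb Z/2)^3$. The automorphisms of $W$ that cover translations by $F$ form a group $H\cong(\mathbb Z/2)\wr(\mathbb Z/3)$. Let $H'$ be its subgroup of index two generated by the vectors of even weight and an element of order three. Put $Y=W/H'$.

Then $Y\preceq X$, so $Y_d$ is a factor of $Z$, and hence $Y_d=Z/F$. The flow $Y$ has $cr=2$ and one singular orbit. The involution given by $H/H'$ makes it strongly USF. For both $X$ and $Y$, the automorphism group is generated by the shift and one involution, so it is abelian.

Both flows also have NES. Proximality is not transitive on the singular fibres of $X$. So an element $\gamma$ as in (6.1) swaps the two points of $eX$ in each singular fibre and fixes all other points of $eX$. It gives a vector of weight one in $K(W)$, so it has the same description on $eY$. In either flow, each conjugate of $\gamma$ swaps the points over exactly one orbit, and every orbit occurs. These conjugates generate a dense subgroup of the group of fibre-preserving elements.

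Every factor map $Z\to Z/F$ pulls the singular orbit back to three orbits. By Theorem A, $Y$ is not a factor of $X$. So [KY, Corollary 4.10] also fails for non-invertible morphisms.
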